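\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{defprop}[theorem]{Definition-Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
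\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title{On the invariants of the jet groups of \(\SL_n\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a First Fundamental Theorem for the non-reductive group \(\SL_n(\C[t]/(t^m))\), acting on the jets of any number of vectors and covectors. The algebra of invariants is finitely generated, by contractions and by explicit Wronskians of degree at most \(nm\). This degree bound is optimal for \(n\geq 3\).

The algebra turns out to be a flat degeneration of the \(m\)th tensor power of the classical algebra of invariants, which gives its character. We also decide exactly when it is generated by the derivatives of the classical invariants. For the special linear group, this settles at every finite order the generation problem studied by Linshaw, Schwarz and Song.
\end{abstract}
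\maketitle

\section*{Introduction}

Fix \(n\geq 2\) and \(m\geq 1\), and let \(V\) be the direct sum of \(p\) copies of \(\C^n\) and \(q\) copies of its dual. By Weyl's First Fundamental Theorem, the algebra \(\C[V]^{\SL_n}\) is generated by contractions and by \(n\times n\) determinants, called \textsl{brackets}. Set \(A:=\C[t]/(t^m)\). The \((m-1)\)-jets of curves in \(V\) form the space \(V\otimes A\), whose points are tuples of columns \(v_1,\dots,v_p\) and of rows \(\xi_1,\dots,\xi_q\) with entries in \(A\). The \textsl{jet group} \(\SL_n(A)\) acts on this space, and our object of study is
\[
R:=\C[V\otimes A]^{\SL_n(A)}.
\]
For \(m\geq 2\) the group is not reductive, so that even the finite generation of \(R\) is in question.

Linshaw, Schwarz and Song \cite{LSS} raised the problem of describing the invariants of jet groups, and of deciding whether they are generated by the derivatives of the classical invariants. They showed that this holds for \(R\) when \(V/\!\!/\SL_n\) is smooth or a complete intersection, and that it fails at every order \(m-1\geq1\) for six vectors in \(\C^3\). Linshaw and Song \cite{LS} later proved that derivatives always suffice on the arc space, where \(m=\infty\). This does not describe \(R\), because expressing an invariant of order \(m-1\) may require derivatives of brackets of higher order. To our knowledge, neither generators of \(R\) nor its finite generation were known in general.

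The missing generators are the following. Given \(u_1,\dots,u_{nj}\in\C[t]^n\), form the square matrix whose \(s\)th column is obtained by stacking \(u_s(z_1),\dots,u_s(z_j)\). Divide its determinant by the \(n\)th power of the Vandermonde determinant, and expand the result in Schur polynomials:
\begin{equation}\label{eq: wronskian}
\frac{\det\big(u_s(z_i)\big)}{\prod_{i<l}(z_l-z_i)^n}
=\sum_{\lambda}W_{j,\lambda}(u_1,\dots,u_{nj})\,s_\lambda(z_1,\dots,z_j).
\end{equation}
For \(j=1\), the \(W_{j,\lambda}\) are the Taylor coefficients of a bracket. For \(\lambda=\emptyset\), one gets the usual Wronskian of \(nj\) vector-valued functions, up to a constant. Our main result reads as follows (see Theorem \ref{thm: final}).

\begin{maintheorem}
For all \(n,m,p,q\), the algebra \(R\) is generated by:
\begin{itemize}
\item the coefficients of the contractions \(\xi_\beta v_\alpha\in A\);
\item the Wronskians \(W_{j,\lambda}(u_1,\dots,u_{nj})\) with \(1\leq j\leq m\) and \(\lambda_1\leq m-j\), where the \(u_s\) are either all of the form \(t^kv_\alpha\) or all of the form \(t^k\xi_\beta^{\intercal}\), with \(0\leq k<m\).
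\end{itemize}
In particular, \(R\) is finitely generated, in degree at most \(nm\). Furthermore, there is an isomorphism of graded \(\GL_p\times\GL_q\)-modules
\[
R\simeq\big(\C[V]^{\SL_n}\big)^{\otimes m}.
\]
\end{maintheorem}

The bound \(nm\) is attained as soon as \(n\geq3\) and \(p\geq nm\) (Proposition \ref{prop: sharp}). The theorem also gives a complete answer to the question on derivatives (Theorem \ref{thm: criterion}):

\begin{corollary*}
Let \(m\geq2\). The algebra \(R\) is generated by the derivatives of order at most \(m-1\) of the classical invariants if and only if \(n=2\) or \(\max(p,q)\leq n+2\).
\end{corollary*}

In the language of Hilbert's fourteenth problem, the finiteness statement takes the following form (Corollary \ref{cor: grosshans}).

\begin{theorem*}
The group \(\SL_n(A)\) is a Grosshans subgroup of \(\GL_{nm}(\C)\): its algebra of invariants on any affine \(\GL_{nm}(\C)\)-variety is finitely generated.
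\end{theorem*}

Let us compare with the other classical groups. The group \(\GL_n(A)\) is the centralizer of a nilpotent matrix. The normality of nilpotent orbit closures \cite{KP} then implies that its invariants are generated by contractions (Vust's theorem). The same reasoning applies to symplectic groups, and hence to \(\SL_2\), by Ohta's normality theorem \cite{Ohta}. It does not apply to \(\SL_n(A)\) for \(n\geq3\). In the setting of determinantal varieties, Xu and Zuo \cite{XZ} recently computed the Hilbert series of the principal components of the jet schemes, using a deformation of \(A\). For \(\SO_n\), a First Fundamental Theorem was obtained on arcs in \cite{Nichols}, and for \(n=3\), \(m=2\) in \cite{Twists}. We do not treat orthogonal groups here.

The proof goes as follows. One deforms \(A\) to \(\C[t]/\prod_i(t-z_i)\), as is done for fusion products \cite{FL}. When the \(z_i\) are distinct, the group becomes \((\SL_n)^m\) and the invariants acquire a \(\Z^m\)-grading. We filter the invariants of the whole family by their leading weight, and we bound the poles of the leading terms (Section \ref{se: family}). These leading terms are semi-invariants on a complete intersection of Kraft and Procesi, and they split as products of Wronskians of bounded size (Section \ref{se: KP}). This gives generators for the family. A depth argument then shows that no new invariant appears when all the points collide (Section \ref{se: main}).

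Some of these devices have antecedents. The filtration, and the lifts of the Wronskians, are modelled on the dressed minuscule monopole operators of \cite[\S6]{BFN}. Semi-invariants on the Kraft--Procesi variety occur in \cite{DKS}. Determinants of truncated jets with arguments \(t^kv_\alpha\) are used in the scalar case in \cite{Etesse}.

\section{Invariants of jets, and their deformation}\label{se: family}

\subsection{Definitions and first properties}

\subsubsection{Notation}
We write \([j]:=\{1,\dots,j\}\), and \(\varepsilon_1,\dots,\varepsilon_n\) for the canonical basis of \(\C^n\). Set
\[
T:=\C[z_1,\dots,z_m],\qquad S:=T^{\Sy_m}=\C[\sigma_1,\dots,\sigma_m],\qquad \m:=(\sigma_1,\dots,\sigma_m)\subset S,
\]
where the \(\sigma_i\) are the elementary symmetric polynomials, and let \(\Delta:=\prod_{i<l}(z_i-z_l)\). For \(J\subset[m]\), set \(\chi_J:=\prod_{i\in J}(t-z_i)\), and abbreviate \(\chi_j:=\chi_{[j]}\) and \(\chi:=\chi_m\). For \(z\in\C^m\), let \(A_z:=\C[t]/(\chi)\), so that \(A_0=A\).

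If \(\eta\) is a monic polynomial of degree \(d\), we denote by \(\res_\eta(f)\) the coefficient of \(t^{d-1}\) in the remainder of \(f\) modulo \(\eta\). The matrix \((\res_\eta(t^{k+l}))_{0\leq k,l<d}\) is antitriangular, with ones on the antidiagonal. The pairing \(\res_\eta(fg)\) on \(\C[t]/(\eta)\) is therefore perfect.

\subsubsection{The family of invariant algebras}
Let \(U\) be the vector space of tuples \(\mathbf u=(v_1,\dots,v_p,\xi_1,\dots,\xi_q)\) whose entries are polynomials in \(t\) of degree less than \(m\), and let \(P:=\C[U]\). For each \(z\), one has \(U\simeq V\otimes A_z\). An element \(h\in\GL_n(A_z)\) thus acts on \(U\), by \(v\mapsto hv\) and \(\xi\mapsto\xi h^{-1}\).

\begin{definition}
Let \(\widetilde\I\subset T\otimes P\) be the algebra of polynomials \(r\) such that \(r(z,\cdot)\) is \(\SL_n(A_z)\)-invariant for every \(z\). Set \(\I:=\widetilde\I^{\Sy_m}\subset S\otimes P\).
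\end{definition}

The groups \(\SL_n(A_z)\) are connected. Hence \(\widetilde\I\) is the common kernel of the derivations attached to \(\mathfrak{sl}_n\otimes t^k\), \(0\leq k<m\), and these derivations are defined over \(S\). It follows that \(\widetilde\I=T\otimes_S\I\), and that invariance can be tested where \(\Delta\neq0\). Evaluation at \(z=0\) gives a morphism of algebras
\[
\rho\colon\I/\m\I\longrightarrow R .
\]
Where \(\Delta\neq0\), evaluation at the points \(z_1,\dots,z_m\) identifies \(A_z\) with \(\C^m\), and yields
\begin{equation}\label{eq: generic}
\widetilde\I[\Delta^{-1}]\simeq T[\Delta^{-1}]\otimes\big(\C[V]^{\SL_n}\big)^{\otimes m}.
\end{equation}

\begin{definition}
An element \(r\) of \(\widetilde\I[\Delta^{-1}]\) has \textsl{weight} \(a\in\Z^m\) if
\[
r(z,h\mathbf u)=\prod_{i=1}^m\big(\det h(z_i)\big)^{a_i}\,r(z,\mathbf u)\qquad\text{for all }h\in\GL_n(A_z).
\]
We denote by \(M_a\) the space of elements of \(\widetilde\I\) of weight \(a\).
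\end{definition}

For \(r\in M_a\), this identity holds for all \(z\), by density. By \eqref{eq: generic}, every \(r\in\widetilde\I\) is uniquely a finite sum \(\sum_a r_a\) of elements \(r_a\in\widetilde\I[\Delta^{-1}]\) of weight \(a\). The components \(r_a\) have poles in general. Only finitely many weights occur in a given degree with respect to \(P\).

\subsection{A natural family of invariants}

We call \textsl{contractions} the elements
\[
\res_\chi(t^k\xi_\beta v_\alpha)\in\I\cap M_0,\qquad 0\leq k<m .
\]
Their images under \(\rho\) are the coefficients of \(\xi_\beta v_\alpha\in A\).

Let \(J\subset[m]\) have cardinality \(j\), and let \(u=(u_1,\dots,u_{nj})\) be a tuple of elements of \(\C[t]^n\). Denote by \(w_J(u)\) the determinant of the classes of the \(u_s\) in \((\C[t]/(\chi_J))^n\), in the basis \((t^k\varepsilon_l)\) ordered first by \(k\). Evaluation at the points \(z_J:=(z_i)_{i\in J}\) is given in this basis by the tensor product of a Vandermonde matrix with the identity. Hence \(w_J(u)\) is the left-hand side of \eqref{eq: wronskian}, written in the variables \(z_J\). In particular, it is a symmetric polynomial in \(z_J\).

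An element \(h\in\GL_n(A_z)\) acts on \((\C[t]/(\chi_J))^n\) with determinant \(\prod_{i\in J}\det h(z_i)\). Say that \(u\) is a \textsl{tuple of vectors} if each \(u_s\) is of the form \(t^kv_\alpha\), and a \textsl{tuple of covectors} if each \(u_s\) is of the form \(t^k\xi_\beta^\intercal\), with \(0\leq k<m\). Writing \(\mathbf 1_J\in\Z^m\) for the indicator of \(J\), one has \(w_J(u)\in M_{\mathbf 1_J}\) in the first case, and \(w_J(u)\in M_{-\mathbf 1_J}\) in the second.

\begin{defprop}\label{dp: lifts}
Let \(1\leq j\leq m\), let \(u\) be a tuple of \(nj\) vectors or of \(nj\) covectors, and let \(f\) be a symmetric polynomial in \(j\) variables. Set
\[
\W_{j,f}(u):=\sum_{|J|=j}\frac{f(z_J)\,w_J(u)}{D_J},\qquad\text{where } D_J:=\prod_{i\in J,\ l\notin J}(z_i-z_l).
\]
Then \(\W_{j,f}(u)\) belongs to \(\I\). As \(f\) varies, the elements \(\rho(\W_{j,f}(u))\) span the same space as the \(W_{j,\lambda}(u)\) with \(\lambda_1\leq m-j\).
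\end{defprop}

\begin{proof}
Let \(\mu\) be a partition with at most \(j\) parts. By Laplace expansion, \(\Delta\cdot\sum_J s_\mu(z_J)/D_J\) is the alternant in \(z_1,\dots,z_m\) with exponents
\[
\mu_1+j-1,\ \dots,\ \mu_j,\quad m-j-1,\ \dots,\ 1,\ 0 .
\]
Therefore
\begin{equation}\label{eq: gysin}
\sum_{|J|=j}\frac{s_\mu(z_J)}{D_J}=
\begin{cases}
s_{(\mu_1-m+j,\dots,\mu_j-m+j)}(z_1,\dots,z_m)&\text{if }\mu_j\geq m-j,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This shows that \(\W_{j,f}(u)\) lies in \(S\otimes P\). It is invariant where \(\Delta\neq0\), so it lies in \(\I\).

At \(z=0\), the expression \eqref{eq: gysin} equals \(1\) if \(\mu\) is the rectangle \(((m-j)^j)\), and \(0\) otherwise. This rectangle occurs in \(s_\nu s_\lambda\) exactly when \(\nu\) and \(\lambda\) are complementary in it, and then with multiplicity one. So \(\rho(\W_{j,s_\nu}(u))=W_{j,\lambda}(u)\) if \(\nu\) has a complement \(\lambda\) in the rectangle, and \(\rho(\W_{j,s_\nu}(u))=0\) otherwise.
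\end{proof}

In particular, the Wronskians listed in the Main Theorem do belong to \(R\).

\subsection{Leading terms}

Order \(\Z^m\) lexicographically. A weight \(a\) is \textsl{dominant} if \(a_1\geq\dots\geq a_m\). For such a weight, let \(\Sy_a\subset\Sy_m\) be its stabilizer, and set
\[
D_a:=\prod_{i<l}(z_i-z_l)^{a_i-a_l}.
\]
Let \(\I_{\leq a}\) (resp.\ \(\I_{<a}\)) be the space of \(r\in\I\) such that \(r_b=0\) for all \(b>a\) (resp.\ \(b\geq a\)). The set of weights of a non-zero element of \(\I\) is stable under \(\Sy_m\), so its largest element is dominant.

\begin{lemma}\label{lemma: poles}
For every dominant \(a\), the map \(r\mapsto D_ar_a\) induces an injection
\[
\ell_a\colon\I_{\leq a}/\I_{<a}\hookrightarrow M_a^{\Sy_a},
\]
which is linear over \(\I\cap M_0\).
\end{lemma}

\begin{proof}
The only point to check is that \(D_ar_a\) has no pole. Fix \(i<l\), set \(\epsilon:=z_i-z_l\) and \(d:=a_i-a_l\), and let \(\mathcal O\) be the localization of \(T\) at the prime \((\epsilon)\). We must show that \(\epsilon^dr_a\in\mathcal O\otimes P\).

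For \(\varphi\in\mathcal O[t]\), the scalar matrix \(\varphi/n\) defines an \(\mathcal O\)-linear derivation \(\theta_\varphi\) of \(\mathcal O\otimes P\). It multiplies an element of weight \(b\) by \(\sum_sb_s\varphi(z_s)\). Let \(\varphi_1,\dots,\varphi_m\) be the Lagrange polynomials at the nodes \(z_1,\dots,z_m\). Then \(\mathcal O[t]\) contains \(1\), the \(\varphi_s\) for \(s\neq i,l\), and \(\epsilon\varphi_i\). The corresponding derivations act in weight \(b\) by
\[
b_1+\dots+b_m,\qquad b_s\ \ (s\neq i,l),\qquad \epsilon b_i .
\]
Set \(\gamma:=\mathbf 1_{\{i\}}-\mathbf 1_{\{l\}}\). Applying to \(r\) a suitable polynomial in the derivations of the first two kinds, one finds that
\[
r':=\sum_{k\in\Z}r_{a-k\gamma}\in\mathcal O\otimes P .
\]
The terms with \(k<0\) vanish, because \(r\in\I_{\leq a}\). The transposition \((i\,l)\) exchanges \(k\) and \(d-k\), so the terms with \(k>d\) vanish too. Consequently,
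\[
d!\,\epsilon^dr_a=\prod_{k=1}^{d}\big(\theta_{\epsilon\varphi_i}-\epsilon(a_i-k)\big)\,r'\in\mathcal O\otimes P .\qedhere
\]
\end{proof}

\section{Link with the Kraft--Procesi variety}\label{se: KP}

The aim of this section is to describe the spaces \(M_a\).

\subsection{The variety and its geometry}

Set \(Q_j:=\C^{nj}\) for \(0\leq j\leq m\), and \(E:=Q_m\). Let \(L\) be the vector space of families of linear maps
\[
\pi_j\colon Q_{j+1}\to Q_j,\qquad \iota_j\colon Q_j\to Q_{j+1}\qquad(0\leq j<m).
\]

\begin{definition}
Let \(Z\subset\C^m\times L\) be the closed subscheme defined by
\[
\pi_j\iota_j+z_{j+1}=\iota_{j-1}\pi_{j-1}+z_j\qquad(1\leq j<m).
\]
Let \(Z_0\) be its fiber over \(z=0\). Let \(Z^\circ\subset Z\) be the open subset where every \(\pi_j\) is surjective and every \(\iota_j\) is injective.
\end{definition}

On \(Z\), set \(X_j:=\iota_{j-1}\pi_{j-1}+z_j\in\End(Q_j)\), \(X:=X_m\), and \(\Pi_j:=\pi_j\cdots\pi_{m-1}\colon E\to Q_j\). The maps \(\pi_j\) and \(\iota_j\) intertwine \(X_j\) and \(X_{j+1}\). Moreover \(\chi_j(X_j)=0\). This follows by induction from \(\chi_{j+1}(X_{j+1})=\iota_j\,\chi_j(X_j)\,\pi_j\). The scheme \(Z\) is a cone, for the grading in which \(z\) has degree \(2\) and the coordinates of \(L\) have degree \(1\).

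We use the following result of Kraft and Procesi.

\begin{theorem}[{\cite[\S4 and Proposition 5.3]{KP}}]\label{thm: KP}
Let \(Q,Q'\) be vector spaces, and let \(C\subset\End(Q)\) and \(C'\subset\End(Q')\) be nilpotent conjugacy classes. The set of pairs \(\pi\colon Q'\to Q\), \(\iota\colon Q\to Q'\) with \(\pi\iota\in C\) and \(\iota\pi\in C'\) has dimension at most
\[
\tfrac12(\dim C+\dim C')+\dim Q\cdot\dim Q' .
\]
\end{theorem}

The next statement is deduced from it by the dimension count of \textsl{loc.\ cit}.

\begin{proposition}\label{prop: geometry}
The schemes \(Z_0\) and \(Z\) are complete intersections, and \(\dim Z=\dim Z_0+m\). Furthermore:
\begin{enumerate}
\item the locus \(\{\rk X^{m-1}\leq n-2\}\) has codimension at least \(2\) in \(Z_0\);
\item \(Z\) is a normal variety, \(Z^\circ\) is smooth, and \(Z\setminus Z^\circ\) has codimension at least \(2\).
\end{enumerate}
\end{proposition}

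\begin{proof}
The expected dimension of \(Z_0\) is \(d_0:=n^2\sum_{j<m}(j^2+2j)\). On \(Z_0\) all the \(X_j\) are nilpotent. Stratify \(Z_0\) by their conjugacy classes \(C_1=\{0\},C_2,\dots,C_m\). Once \(X_j\in C_j\) is fixed, Theorem \ref{thm: KP} and homogeneity show that the pair \((\pi_j,\iota_j)\) varies in dimension at most
\[
\tfrac12(\dim C_{j+1}-\dim C_j)+n^2j(j+1).
\]
Set \(\mu_i:=\rk X^{i-1}-\rk X^i\) for \(i\in[m]\). Since \(X^m=0\), one has \(\sum\mu_i=nm\), and so
\[
\dim C_m=n^2m^2-\sum\mu_i^2=n^2(m^2-m)-\sum(\mu_i-n)^2 .
\]
Summing over \(j\), the stratum has dimension at most
\begin{equation}\label{eq: strata}
d_0-\tfrac12\sum_{i=1}^m(\mu_i-n)^2 .
\end{equation}
Thus \(\dim Z_0=d_0\). The equations of \(Z\), together with \(z_1,\dots,z_m\), are homogeneous, so they form a regular sequence. This proves the first assertion. Item (1) follows from \eqref{eq: strata}, because \(\mu_m=\rk X^{m-1}\).

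Suppose that a point of \(Z_0\) has \(\mu_i=n\) for all \(i\). Then \(X^{m-j}=\iota_{m-1}\cdots\iota_j\,\Pi_j\) has rank \(nj\) for all \(j\), and the point lies in \(Z^\circ\). By \eqref{eq: strata}, the fiber of \(Z\setminus Z^\circ\) over \(z=0\) has dimension at most \(d_0-1\). As \(Z\setminus Z^\circ\) is a closed cone, the same bound holds for all its fibers.

Over a point with \(\Delta\neq0\) the fiber is empty: indeed \(\pi_j\iota_j=X_j-z_{j+1}\) is then invertible, since \(\chi_j(X_j)=0\). Hence \(Z\setminus Z^\circ\) has codimension at least \(2\).

On \(Z^\circ\), the differential of the equations with respect to the \(\iota_j\) is block triangular, with surjective diagonal blocks \(\iota\mapsto\pi_j\iota\). So \(Z^\circ\) is smooth. By Serre's criterion \(Z\) is normal, and being a cone it is connected.
\end{proof}

\subsection{Invariants of given weight as semi-invariants}

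Set \(Z':=Z\times E^p\times(E^*)^q\), and denote the additional coordinates by \(x_\alpha\in E\) and \(y_\beta\in E^*\). Define \(Z_0'\) and \(Z'^\circ\) similarly. The group \(\Gamma:=\prod_{j=1}^m\GL(Q_j)\) acts on \(Z'\). For \(a\in\Z^m\), set \(a_{m+1}:=0\) and
\[
\psi_a(g):=\prod_{j=1}^m(\det g_j)^{a_j-a_{j+1}},\qquad
\C[Z']_a:=\{F\in\C[Z']\mid F(g\,\cdot)=\psi_a(g)F\ \text{ for all } g\in\Gamma\}.
\]

To each \((z,\mathbf u)\in\C^m\times U\) we attach a point \(s(z,\mathbf u)\in Z'^\circ\), as follows:
\begin{itemize}
\item identify \(Q_j\) with \((\C[t]/(\chi_j))^n\) by means of the basis \((t^k\varepsilon_l)\);
\item let \(\pi_j\) be the projection, and \(\iota_j\) the multiplication by \(t-z_{j+1}\);
\item let \(x_\alpha:=v_\alpha\) and \(y_\beta:=\res_\chi(\xi_\beta\,\cdot\,)\).
\end{itemize}
At such a point, \(X_j\) is the multiplication by \(t\).

\begin{proposition}\label{prop: semi}
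For every \(a\in\Z^m\), the pull-back \(s^*\colon\C[Z']_a\to M_a\) is an isomorphism.
\end{proposition}

\begin{proof}
We first show that the morphism
\[
\Phi\colon\Gamma\times\C^m\times U\to Z'^\circ,\qquad(g,z,\mathbf u)\mapsto g\cdot s(z,\mathbf u)
\]
is surjective. Fix a point of \(Z'^\circ\), and view \(Q_j\) as a \(\C[t]\)-module through \(X_j\). The kernel of \(\pi_{j-1}\) is \(\ker(X_j-z_j)\), and it has dimension \(n\). For \(\zeta\neq z_j\), the map \(\pi_{j-1}\) is therefore an isomorphism on \(\zeta\)-primary components.

By induction on \(j\), if \(\zeta\) is a root of \(\chi_j\) of multiplicity \(\nu\), then the \(\zeta\)-primary component of \(Q_j\) has dimension \(n\nu\) and consists of \(n\) Jordan blocks. These blocks have size at most \(\nu\), since \(\chi_j(X_j)=0\), so they all have size \(\nu\). Hence \(E\simeq A_z^n\).

By dimension, \(\Pi_j\) then identifies \(Q_j\) with \(E/\chi_jE\). The map \(\iota_j\) is determined by \(\iota_j\pi_j=X_{j+1}-z_{j+1}\). Finally, the residue pairing is perfect, so every \(y_\beta\) comes from a row \(\xi_\beta\). This proves the surjectivity of \(\Phi\).

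Next, suppose that \(g\cdot s(z,\mathbf u)=s(z,\mathbf u')\). Then \(g_m\) commutes with \(t\), so it is an element \(h\in\GL_n(A_z)\). Each \(g_j\) is the reduction of \(h\) modulo \(\chi_j\), and \(\mathbf u'=h\mathbf u\). Conversely, every \(h\in\GL_n(A_z)\) arises in this way. For such a \(g\), one has \(\det g_j=\prod_{i\leq j}\det h(z_i)\), whence
\[
\psi_a(g)=\prod_i(\det h(z_i))^{a_i}.
\]
Thus \(s^*\) maps \(\C[Z']_a\) to \(M_a\). It is injective, because \(\Phi\) is dominant.

If \(r\in M_a\), the function \(\psi_a(g)\,r(z,\mathbf u)\) is constant on the fibers of \(\Phi\). Since \(\Phi\) is surjective and \(Z'^\circ\) is normal, this function descends to a regular function on \(Z'^\circ\). By Proposition \ref{prop: geometry}(2), it extends to an element of \(\C[Z']_a\), whose pull-back is \(r\).
\end{proof}

\subsection{A structural result}

Let \(a\) be dominant. For \(c\in\Z\), set \(j_c:=\#\{i\mid a_i\geq c\}\). We attach to \(a\) the non-empty sets
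\[
J_c:=[j_c]\quad(1\leq c\leq a_1),\qquad\qquad J_c:=[m]\setminus[j_c]\quad(a_m<c\leq0).
\]
In what follows, \(c\) runs over the union of these two ranges. Each \(j\) with \(1\leq j<m\) occurs exactly \(a_j-a_{j+1}\) times among the \(j_c\). One has
\begin{equation}\label{eq: columns}
a=\sum_{c\geq1}\mathbf 1_{J_c}-\sum_{c\leq0}\mathbf 1_{J_c},\qquad D_a=\pm\prod_cD_{J_c}.
\end{equation}

\begin{proposition}\label{prop: products}
For \(a\) dominant, the \(T\)-module \(M_a\) is spanned by the products
\[
\Theta\cdot\prod_cw_{J_c}(u^c),
\]
where \(\Theta\) is a product of contractions, \(u^c\) is a tuple of vectors for \(c\geq1\), and \(u^c\) is a tuple of covectors for \(c\leq0\).
\end{proposition}

\begin{proof}
By Proposition \ref{prop: semi}, we may work in \(\C[Z']_a\). Let \(\vol_j\) be the standard volume form of \(Q_j\). We apply twice the classical First Fundamental Theorem for general linear groups \cite{Weyl}. It says that a polynomial function of tensors which is multiplied by \(\det^k\), with \(k\geq0\), is a linear combination of complete contractions involving \(k\) copies of the volume form.

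\smallskip
\textsl{Step 1: the groups \(\GL(Q_j)\) with \(j<m\).} Consider the functions on \(Z\) which transform under \(\prod_{j<m}\GL(Q_j)\) by the character \(\psi_a\). By reductivity, they lift to \(\C^m\times L\). The exponents \(a_j-a_{j+1}\) are non-negative. Call \textsl{path} a composition of maps \(\pi_i\) and \(\iota_i\). The functions in question are then spanned over \(T\) by products of:
\begin{itemize}
\item traces of closed paths;
\item matrix entries of paths from \(E\) to \(E\);
\item for each \(j<m\), exactly \(a_j-a_{j+1}\) determinants \(\vol_j(\gamma_1e_1,\dots,\gamma_{nj}e_{nj})\), where the \(\gamma_s\) are paths from \(E\) to \(Q_j\) and the \(e_s\) are constant vectors of \(E\).
\end{itemize}
At the points \(s(z,\mathbf u)\), every path is induced by the multiplication by an element of \(T[t]\). By equivariance and density, the traces restrict on \(Z\) to elements of \(T\), and every path from \(E\) to \(Q_j\) restricts to \(\Pi_jf(X)\) for some \(f\in T[t]\).

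Set \(\omega_j:=\Pi_j^*\vol_j\in\Lambda^{nj}E^*\), with \(\omega_0=1\) and \(\omega_m=\vol_m\). Our functions are thus spanned, over the algebra generated by \(T\) and the entries of \(X\), by the coordinates of the tensor \(\bigotimes_{0<j<m}\omega_j^{\otimes(a_j-a_{j+1})}\).

\smallskip
\textsl{Step 2: the group \(\GL(E)\).} Let \(\omega_j^\vee\in\Lambda^{n(m-j)}E\) be the contraction of \(\omega_j\) with the standard generator of \(\Lambda^{nm}E\). Set
\[
\Omega:=\bigotimes_{c\geq1}\omega_{j_c}\otimes\bigotimes_{c\leq0}\omega^\vee_{j_c}.
\]
The factors \(\omega_m\) and \(\omega_0^\vee\) are constant, so the coordinates of \(\Omega\) span the same space as those of the tensor in Step 1.

Under \(g\in\GL(E)\), each \(\omega_j\) with \(j<m\) transforms as a tensor. The form \(\omega_m\) transforms as a tensor multiplied by \(\det g\), and each \(\omega_j^\vee\) as a tensor multiplied by \((\det g)^{-1}\). Hence \(\Omega\) transforms as a tensor multiplied by \((\det g)^{a_m}\). By reductivity, \(\C[Z']_a\) is spanned over \(T\) by the complete contractions of one copy of \(\Omega\) with copies of \(X\), of the \(x_\alpha\) and of the \(y_\beta\).

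Suppose that such a contraction links a factor \(\omega^\vee_{j_{c'}}\) to a factor \(\omega_{j_c}\) through a power of \(X\). Then \(c'\leq0<c\), so \(j_c\leq j_{c'}\). On \(Z^\circ\), the multivector \(\omega^\vee_{j_{c'}}\) lies in the top exterior power of \(\ker\Pi_{j_{c'}}\). This subspace is stable under \(X\) and contained in \(\ker\Pi_{j_c}\), so the contraction vanishes.

The remaining contractions are products of traces of powers of \(X\), which lie in \(T\), and of terms
\[
y_\beta(X^kx_\alpha),\qquad\omega_{j_c}(X^{k_1}x_{\alpha_1},X^{k_2}x_{\alpha_2},\dots),\qquad\omega_{j_c}^\vee(y_{\beta_1}X^{k_1},y_{\beta_2}X^{k_2},\dots).
\]
Since \(\chi(X)=0\), all the exponents may be taken less than \(m\).

\smallskip
\textsl{Step 3: pull-back by \(s\).} The first two kinds of terms become contractions and Wronskians \(w_{J_c}\) of vectors. For the third kind, write \(j:=j_c\) and \(\eta:=\chi/\chi_j=\chi_{J_c}\). At the point \(s(z,\mathbf u)\), the multivector \(\omega_j^\vee\) is, up to sign, the wedge product of the elements \(\chi_jt^k\varepsilon_l\) with \(k<m-j\). For any row \(\xi\), one has
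\[
\res_\chi(\xi\,\chi_jt^k\varepsilon_l)=\res_\eta(t^k\xi\varepsilon_l).
\]
These linear forms in \(\xi\) are related to the coefficients of \(\xi\) modulo \(\eta\) by a matrix of determinant \(\pm1\). The terms of the third kind therefore become, up to sign, Wronskians \(w_{J_c}\) of covectors.
\end{proof}

\section{Finite generation of \(R\), and generators}\label{se: main}

\subsection{Generators in the family}

\begin{theorem}\label{thm: family}
The maps \(\ell_a\) are isomorphisms. The \(S\)-algebra \(\I\) is generated by the contractions and the elements \(\W_{j,f}(u)\).
\end{theorem}

\begin{proof}
Let \(\mathcal B\subset\I\) be the \(S\)-subalgebra generated by these elements, and fix a dominant weight \(a\). The group \(\Sy_a\) preserves each set \(J_c\), so it fixes the products of Proposition \ref{prop: products}. By averaging, these products span \(M_a^{\Sy_a}\) over \(T^{\Sy_a}\).

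The \(S\)-algebra \(T^{\Sy_a}\) is generated by the power sums in \(z_{[j]}\), for the indices \(j<m\) with \(a_j>a_{j+1}\). For each such \(j\), either \([j]\) or its complement is one of the \(J_c\). So \(T^{\Sy_a}\) is generated over \(S\) by symmetric polynomials in the sets of variables \(z_{J_c}\). Hence \(M_a^{\Sy_a}\) is spanned over \(S\) by the elements
\begin{equation}\label{eq: target}
\Theta\cdot\prod_cf_c(z_{J_c})\,w_{J_c}(u^c),
\end{equation}
where the \(f_c\) are symmetric polynomials.

Consider the product \(r:=\Theta\prod_c\W_{|J_c|,f_c}(u^c)\in\mathcal B\). In the sum defining its \(c\)th factor, the term of largest weight is the one indexed by \(J_c\). The lexicographic order is compatible with addition. So \eqref{eq: columns} shows that \(r\in\I_{\leq a}\), and that \(D_ar_a\) equals \eqref{eq: target} up to sign.

Thus \(\ell_a\) maps \(\mathcal B\cap\I_{\leq a}\) onto \(M_a^{\Sy_a}\), and it is bijective by Lemma \ref{lemma: poles}. In a fixed degree with respect to \(P\) there are only finitely many weights. An induction on the leading weight now gives \(\mathcal B=\I\).
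\end{proof}

\subsection{Specialization}

It remains to show that \(\rho\) is an isomorphism. All our objects are graded by the degree in each \(v_\alpha\) and each \(\xi_\beta\). Those attached to smaller values of \((p,q)\) are the parts of degree zero in the extra variables. We may therefore assume in this subsection that \(p,q\geq2n-2\).

Consider the matrices with entries in \(A_z\)
\[
G_1:=(\xi_\beta v_\alpha)_{1\leq\alpha,\beta\leq n-1},\qquad G_2:=(\xi_\beta v_\alpha)_{n\leq\alpha,\beta\leq2n-2},
\]
and the norms of their determinants
\[
\delta_k:=\prod_{i=1}^m\det G_k(z_i)\in\I\cap M_0\qquad(k=1,2).
\]

\subsubsection{A depth estimate}
Recall that a sequence is \textsl{weakly regular} on a module if each term is a non-zero-divisor on the quotient by the previous ones. This property passes to direct summands, to extensions and to direct limits.

\begin{lemma}\label{lemma: depth}
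The sequence \((\sigma_1,\dots,\sigma_m,\delta_1,\delta_2)\) is weakly regular on \(\I\).
\end{lemma}

\begin{proof}
For any polynomial \(f\), one has \(f(z_i)=\res_\chi\big(f\cdot\chi_{[m]\setminus\{i\}}\big)\). Under Proposition \ref{prop: semi}, \(\delta_k\) thus corresponds to the homogeneous invariant function
\[
\prod_{i=1}^m\det\big(y_\beta\,\chi_{[m]\setminus\{i\}}(X)\,x_\alpha\big)_{\alpha,\beta}
\]
on \(Z'\). Its restriction to \(Z_0'\) is \(\det(y_\beta X^{m-1}x_\alpha)^m\).

Over a point of \(Z_0\) where \(\rk X^{m-1}\geq n-1\), the functions \(\delta_1\) and \(\delta_2\) are non-zero polynomials in disjoint sets of variables. The other points of \(Z_0\) form a subset of codimension at least \(2\), by Proposition \ref{prop: geometry}(1). Hence \(\sigma_1,\dots,\sigma_m,\delta_1,\delta_2\) define a subset of codimension at least \(m+2\) in \(Z'\). As \(Z'\) is a complete intersection cone, they form a regular sequence in \(\C[Z']\).

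The group \(\Gamma\) is reductive and \(\Sy_a\) is finite. So \(M_a^{\Sy_a}\) is a direct summand of \(\C[Z']\) as an \(S[\delta_1,\delta_2]\)-module. By Theorem \ref{thm: family}, the sequence is weakly regular on every quotient \(\I_{\leq a}/\I_{<a}\).

Finally, decompose \(\I\) according to the value of \(a_1+\dots+a_m\). This is \(1/n\) times the degree in the \(v_\alpha\) minus the degree in the \(\xi_\beta\), so the decomposition is one of \(S[\delta_1,\delta_2]\)-modules. Among the dominant weights with a given sum, each has only finitely many predecessors. Each summand is therefore an increasing union of finite extensions of the modules \(\I_{\leq a}/\I_{<a}\), and the lemma follows.
\end{proof}

\subsubsection{A slice}

\begin{lemma}\label{lemma: slice}
For \(k=1,2\), the map \(\rho\) becomes an isomorphism after inverting \(\delta_k\).
\end{lemma}

\begin{proof}
By symmetry, take \(k=1\). Let \(\xi^\times\in A_z^n\) be the cross product of the rows \(\xi_1,\dots,\xi_{n-1}\). It transforms as a vector under \(\SL_n(A_z)\), and the Cauchy--Binet formula gives \(\det(v_1,\dots,v_{n-1},\xi^\times)=\det G_1\).

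Where \(\delta_1\neq0\), the element \(\det G_1\) is invertible in \(A_z\). The matrix
\[
h(\mathbf u):=\big(v_1,\dots,v_{n-1},\ \xi^\times/\det G_1\big)
\]
then belongs to \(\SL_n(A_z)\), and satisfies \(h(g\mathbf u)=g\,h(\mathbf u)\) for all \(g\in\SL_n(A_z)\). The coefficients of its entries lie in \((S\otimes P)[\delta_1^{-1}]\).

The map \(r\mapsto r(z,h(\mathbf u)^{-1}\mathbf u)\) is thus an \(S\)-linear projector of \((S\otimes P)[\delta_1^{-1}]\) onto \(\I[\delta_1^{-1}]\). Modulo \(\m\), it is the projector of \(P[\delta_1^{-1}]\) onto \(R[\delta_1^{-1}]\) given by the same formula. The image of a projector commutes with base change, whence the result.
\end{proof}

\begin{proposition}\label{prop: specialization}
The map \(\rho\colon\I/\m\I\to R\) is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: depth}, the sequence \((\delta_1,\delta_2)\) is weakly regular on \(\I/\m\I\). So is \((\delta_1^d,\delta_2^d)\) for every \(d\geq1\). By Lemma \ref{lemma: slice}, every element of \(\ker\rho\) is killed by a power of \(\delta_1\). Hence \(\rho\) is injective.

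Let \(r\in R\). By Lemma \ref{lemma: slice} again, there are \(d\geq1\) and \(r_1,r_2\in\I/\m\I\) with \(\delta_k^dr=\rho(r_k)\) for \(k=1,2\). By injectivity, \(\delta_2^dr_1=\delta_1^dr_2\). Therefore \(r_1=\delta_1^dr_0\) for some \(r_0\). Since \(R\) is a domain in which \(\delta_1\neq0\), one gets \(r=\rho(r_0)\).
\end{proof}

\subsection{Final form of the Main Theorem}

\begin{theorem}\label{thm: final}
For all \(p,q\geq0\), the algebra \(\I\) is a free \(S\)-module, and \(\I/\m\I\simeq R\). The algebra \(R\) is generated by the coefficients of the \(\xi_\beta v_\alpha\), and by the \(W_{j,\lambda}(u)\), where \(1\leq j\leq m\), \(\lambda_1\leq m-j\), and \(u\) is a tuple of vectors or a tuple of covectors. As a graded \(\GL_p\times\GL_q\)-module, \(R\) is isomorphic to \((\C[V]^{\SL_n})^{\otimes m}\).
\end{theorem}

\begin{proof}
The statement on generators follows from Theorem \ref{thm: family}, Proposition \ref{prop: specialization} and Definition-Proposition \ref{dp: lifts}.

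Fix the degree in each \(v_\alpha\) and each \(\xi_\beta\). The corresponding part of \(\I\) is a finitely generated \(S\)-module. It is graded, with \(z_i\) in degree \(1\) and the coefficient of \(t^k\) in degree \(-k\). By Lemma \ref{lemma: depth}, the sequence \((\sigma_1,\dots,\sigma_m)\) is weakly regular on it, so it is free. Its rank is the dimension of the corresponding part of \(R\). By \eqref{eq: generic}, the rank is also the dimension of the corresponding part of \((\C[V]^{\SL_n})^{\otimes m}\). The two \(\GL_p\times\GL_q\)-modules thus have the same character.
\end{proof}

\begin{corollary}\label{cor: grosshans}
Embed \(H:=\SL_n(A)\) in \(G:=\GL_{nm}(\C)\) through its action on \(A^n\). Then \(\C[Y]^H\) is finitely generated for every affine \(G\)-variety \(Y\).
\end{corollary}

\begin{proof}
Take \(p=nm\) and \(q=0\), so that \(V\otimes A\) is the space of square matrices of size \(nm\). The determinant is \(H\)-invariant, and \(\C[G]^H=R[\det^{-1}]\) is finitely generated. By the transfer principle \cite[\S9]{Grosshans}, one has \(\C[Y]^H\simeq(\C[G]^H\otimes\C[Y])^G\). The latter algebra is finitely generated because \(G\) is reductive.
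\end{proof}

\section{Application: comparison with the derivatives of classical invariants}

Let \(R^{\mathrm{cl}}\subset R\) be the subalgebra generated by the coefficients of the contractions and of the brackets, viewed as elements of \(A\). It is the image of the natural map from the coordinate ring of the \((m-1)\)th jet scheme of \(V/\!\!/\SL_n\), which is the map studied in \cite{LSS}.

\subsection{The Wronskians are needed}

Give \textsl{height} \(k\) to the coefficient of \(t^k\) in each entry of \(v_\alpha\). By \eqref{eq: wronskian}, the invariant \(W_{j,\lambda}(t^{k_1}v_{\alpha_1},\dots,t^{k_{nj}}v_{\alpha_{nj}})\) is homogeneous, of degree \(nj\) and of height
\begin{equation}\label{eq: height}
n\binom j2+|\lambda|-(k_1+\dots+k_{nj}).
\end{equation}

\begin{proposition}\label{prop: sharp}
Suppose that \(n\geq3\), \(1\leq j\leq m\) and \(p\geq nj\). Then \(W_{j,((m-j)^j)}(v_1,\dots,v_{nj})\) is not a polynomial in invariants of smaller degree. In particular, if \(p\geq nm\), then \(R\) is not generated in degree less than \(nm\).
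\end{proposition}

\begin{proof}
Setting the covectors to zero, we may assume that \(q=0\). Take for \(v_1,\dots,v_{nj}\) the elements \(t^k\varepsilon_l\) with \(0\leq k<j\) and \(l<n\), together with the elements \(t^k\varepsilon_n\) with \(m-j\leq k<m\). The left-hand side of \eqref{eq: wronskian} is then \(\pm(z_1\cdots z_j)^{m-j}\), so our invariant is non-zero.

Its height is \(b_j:=n\binom j2+j(m-j)\). By \eqref{eq: height}, the generators of degree \(ni\) have height at most \(b_i\). Now
\[
b_{i+i'}-b_i-b_{i'}=(n-2)ii'>0 .
\]
So every product of at least two generators, of total degree \(nj\), has height less than \(b_j\).
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm: criterion}
Let \(m\geq2\). Then \(R=R^{\mathrm{cl}}\) if and only if \(n=2\) or \(\max(p,q)\leq n+2\).
\end{theorem}

\begin{proof}
By Theorem \ref{thm: final}, each generator of \(R\) is a contraction, or involves only vectors, or involves only covectors. By symmetry, it is enough to treat the case \(q=0\).

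\smallskip
\textsl{The case \(n=2\).} Write \([\,\cdot\,,\cdot\,]\) for the bracket. The alternating form \(\res_{\chi_J}[\,\cdot\,,\cdot\,]\) on \((\C[t]/(\chi_J))^2\) has Pfaffian \(\pm1\) in the monomial basis. Hence
\[
w_J(u)=\pm\operatorname{Pf}\big(\res_{\chi_J}[u_s,u_{s'}]\big)_{s,s'},
\]
with a sign depending only on \(|J|\). This is a polynomial in the coefficients of the remainders of the \([v_\alpha,v_{\alpha'}]\) modulo \(\chi\). Its coefficients are symmetric polynomials in \(z_J\), given by the same formula for all \(J\) of a given size. By \eqref{eq: gysin}, \(\W_{j,f}(u)\) is a polynomial in the coefficients of these remainders, with coefficients in \(S\). Setting \(z=0\), one finds that all the Wronskians lie in \(R^{\mathrm{cl}}\).

\smallskip
\textsl{The case \(p\leq n+2\).} Setting vectors to zero, we may assume that \(p=n+2\). The tuples \((v_1,\dots,v_p)\) which generate \(A^n\) form an open subset of \(V\otimes A\), whose complement has codimension \(p-n+1\geq2\). This open subset is a principal \(\SL_n(A)\)-bundle over the \((m-1)\)th jet scheme of the punctured affine cone over the Grassmannian \(\mathrm{Gr}(n,p)\). So \(R\) is the algebra of regular functions on this jet scheme, and \(R^{\mathrm{cl}}\) is generated by the jets of the Pl\"ucker coordinates.

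The same description applies to \(n+2\) vectors in \(\C^2\). The cones over \(\mathrm{Gr}(n,n+2)\) and \(\mathrm{Gr}(2,n+2)\) are identified by a signed permutation of the Pl\"ucker coordinates. The result therefore follows from the case \(n=2\).

\smallskip
\textsl{The case \(n\geq3\) and \(p\geq n+3\).} Consider the invariant
\[
W_{2,(m-2,m-2)}\big(v_1,tv_1,\dots,v_{n-3},tv_{n-3},\ v_{n-2},v_{n-1},\dots,v_{n+3}\big).
\]
It takes the value \(\pm1\) when \(v_\alpha=\varepsilon_\alpha\) for \(\alpha\leq n-3\) and the last six vectors are
\[
\varepsilon_{n-2},\quad t\varepsilon_{n-2},\quad\varepsilon_{n-1},\quad t\varepsilon_{n-1},\quad t^{m-2}\varepsilon_n,\quad t^{m-1}\varepsilon_n .
\]
It has degree \(2n\) and, by \eqref{eq: height}, height \(2m-1\). An element of \(R^{\mathrm{cl}}\) of degree \(2n\) is quadratic in the coefficients of the brackets, so its height is at most \(2m-2\). Hence \(R\neq R^{\mathrm{cl}}\).
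\end{proof}

For \(n=3\) and \(m=2\), the last invariant is, up to sign, the one found in \cite{LSS}.

\begin{remark}
By Laplace expansion, the numerator in \eqref{eq: wronskian} is a sum of products of \(j\) brackets, evaluated at \(z_1,\dots,z_j\). So each \(W_{j,\lambda}\) is a polynomial in derivatives of brackets, whose order may exceed \(m-1\). Every invariant on the arc space has some finite order. Theorem \ref{thm: final} therefore implies, over \(\C\), the First Fundamental Theorem for arcs of \cite{LS}.
\end{remark}

\end{document}
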